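\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\begin{center}
\Large \textbf{Semilocal Generic Formal Fibers from a Single Subfield}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Charters and Loepp determined when a complete local ring $T$ is the
completion of a domain with a prescribed semilocal generic formal fiber.
We give a short, self-contained proof of their theorem. In the
localization $B$ of $T$ that is to be the generic formal fiber ring, we
choose a subfield $K$ with $K+T=B$. This one equation forces $K\cap T$ to
be Noetherian, to have completion $T$, and to have the required fiber.
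The same ring gives their theorem on excellent domains.
\end{abstract}

\section{\textsc{Introduction}}

Let $A$ be a local domain with quotient field $K$ and completion $T$. The
generic formal fiber of $A$ is the spectrum of $T\otimes_A K$. We identify
it with the set of prime ideals $Q$ of $T$ for which $Q\cap A=(0)$, and we
call it semilocal if this set has finitely many maximal elements.

Lech \cite{Lech} determined which complete local rings are completions of
domains. Using methods of Heitmann \cite{H1,H2}, Loepp \cite{L1,L2}
constructed domains, including excellent ones, with a prescribed local
generic formal fiber. Charters and Loepp \cite{CL} then settled the
semilocal case. Suppose that $(T,M)$ is a complete local ring other than a
field, and that $G\subseteq\Spec T$ is nonempty and has finitely many
maximal elements. They proved that $G$ is the generic formal fiber of a
local domain with completion $T$ exactly when
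\begin{enumerate}
\item $\Ass T\subseteq G$ and $M\notin G$;
\item every prime ideal contained in a member of $G$ belongs to $G$;
\item every member of $G$ meets the prime subring of $T$ in $(0)$.
\end{enumerate}
Aiello, Loepp and Vu \cite{ALV} later allowed countably many maximal
elements.

In Section \ref{main} we reprove the theorem of Charters and Loepp, and in
Section \ref{excellent} we reprove its analogue for excellent domains of
characteristic zero. The work lies in the sufficiency of the conditions,
and it is all done in Section \ref{construction}, using only elementary
commutative algebra.

The proof in \cite{CL} is designed to meet a criterion of Heitmann
\cite[Proposition 1]{H2}, which requires $IT\cap A=I$ for every finitely
generated ideal $I$ of $A$. This is arranged by an induction on the number
of generators of $I$, placed inside a transfinite recursion. That
recursion is repeated countably often at each successor step of a second
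one, which runs over the cosets of ideals of $T$. Later constructions also
treat the contraction of finitely generated ideals as a separate task; see
\cite{BELPT} and, for a recent instance, \cite{As}.

We construct the quotient field of $A$ instead. Let $B$ be the
localization of $T$ whose spectrum is $G$. We ask only for a subfield $K$
of $B$ such that
\[
K+T=B,
\]
and we put $A=K\cap T$. (The model is $T=k[[x]]$, $B=k((x))$, $K=k(x)$.)
Multiplying the equation by a nonzero $a\in A$ shows that
$A/aA\cong T/aT$, and applying it to $1/s$, for a nonunit $s$ of $T$ that
is invertible in $B$, puts a unit multiple of $s$ in $A$. These two
observations give all the required properties. To find $K$, we adjoin one
transcendental element from each coset of $T$ in $B$. Heitmann's
criterion, the induction on generators and the inner recursions are not
needed, and a direct count replaces the coset avoidance lemma
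\cite[Lemma 2.4]{CL}.

The ingredients have precedents. Choosing transcendental elements from
prescribed cosets by a cardinality argument is the basic step of
\cite{H1,H2,CL}. Intersecting a complete ring with a field is a classical
technique, treated at length in \cite{HRW}; it is used to contract
principal ideals in \cite{BELPT}, and with purely transcendental fields in
\cite{As}. Domains whose proper quotients are complete occur in
\cite{LR,CL}. The closest antecedent of Lemma \ref{intersect} is in work
of Olberding. For an extension of domains $A\subseteq T$ with quotient
fields $K\subseteq B$, the equations $K+T=B$ and $K\cap T=A$ characterize
his strongly analytic extensions \cite[Section 2]{O2}, and the device of
passing from $s$ to a unit multiple appears in
\cite[Proposition 1.3]{O1}. The power series in Lemma \ref{series} are of
the kind used to prove countable prime avoidance (see \cite{Bu} and
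\cite[Lemma 13.2]{LW}). Our contribution is to reduce the whole theorem to
the equation $K+T=B$ and to solve that equation directly. We have not
compared our argument with Lech's original proof of the special case
stated as Corollary \ref{lech}.

Rings are commutative with identity, and a subring or subfield has the
same identity as the ambient ring. Local rings are Noetherian. We write
$|X|$ for the cardinality of a set $X$.

\section{\textsc{The Construction}}\label{construction}

Throughout this section, $(T,M)$ is a complete local ring and $C$ is a
nonempty finite set of nonmaximal prime ideals of $T$. We assume that
every associated prime of $T$ is contained in a member of $C$, and that
every member of $C$ meets the prime subring of $T$ in $(0)$. Put
\[
S=T\setminus\bigcup_{P\in C}P \qquad\text{and}\qquad B=S^{-1}T.
\]
No element of $S$ is a zero divisor, so $T\subseteq B$. By prime
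avoidance, a prime ideal of $T$ is disjoint from $S$ if and only if it is
contained in a member of $C$. Hence $M$ meets $S$, and $B$ has at most
$|C|$ maximal ideals. The nonzero elements of the prime subring lie in
$S$, so $B$ contains a prime field.

Our first lemma shows that it is enough to find a suitable subfield of
$B$.

\begin{lem}\label{intersect}
Let $K$ be a subfield of $B$ with $K+T=B$. Then $A=K\cap T$ is a local
domain with the following properties.
\begin{enumerate}
\item[(a)] The map $A/I\to T/IT$ is an isomorphism for every nonzero ideal
$I$ of $A$.
\item[(b)] A prime ideal $Q$ of $T$ satisfies $Q\cap A=(0)$ if and only if
$Q\cap S=\emptyset$.
\item[(c)] The inclusion $A\subseteq T$ induces an isomorphism
$\hat A\cong T$.
\end{enumerate}
\end{lem}

\begin{proof}
As a subring of $K$, the ring $A$ is a domain. An element of $A$ outside
$M$ has its inverse in both $K$ and $T$, so $\m=A\cap M$ is the only
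maximal ideal of $A$.

(a) Let $0\neq a\in I$. Multiplication by $a$ is a bijection of $B$ that
maps $K$ onto $K$. It turns the equations $K\cap T=A$ and $K+T=B$ into
\[
K\cap aT=aA \qquad\text{and}\qquad K+aT=B.
\]
Intersecting with $T$, which contains $aT$, gives $A\cap aT=aA$ and
$A+aT=T$. Thus $A/aA\to T/aT$ is an isomorphism. It carries $I/aA$ onto
$IT/aT$, which proves (a). It also shows that $I/aA$, and hence $I$, is
finitely generated. So $A$ is Noetherian.

(b) If $Q\cap S=\emptyset$, then $QB$ is a proper ideal of $B$ and
contains no nonzero element of the field $K$. Hence $Q\cap A=(0)$. If
instead there is an $s\in Q\cap S$, write $1/s=k+t$ with $k\in K$ and
$t\in T$. Then $sk=1-st$ is a unit of $T$, because $s\in M$. Therefore
$k\neq0$, and $k^{-1}=s(1-st)^{-1}$ is a nonzero element of
$K\cap Q=A\cap Q$.

(c) Since $M$ meets $S$, part (b) gives $\m\neq(0)$. By (a), $T/\m T$ is a
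field, so $\m T=M$. Applying (a) to the nonzero ideals $\m^n$, we obtain
compatible isomorphisms $A/\m^n\cong T/M^n$. Now pass to the inverse
limit.
\end{proof}

To build $K$, we need many elements of $T$ that remain distinct modulo
every maximal ideal of $B$. Completeness supplies them.

\begin{lem}\label{series}
There is an uncountable set $E\subseteq T$ such that $|E|=|T|$ and the
difference of any two distinct elements of $E$ lies in $S$.
\end{lem}

\begin{proof}
Choose $x\in M\cap S$ and a set $R\subseteq T$ of representatives for
$T/M$. Let $E$ consist of the sums $\sum_{j\geq0}r_jx^j$ with $r_j\in R$.
If two sequences of coefficients first differ at the index $j$, then their
sums differ by $x^j$ times a unit of $T$. This difference lies in $S$, and
in particular it is nonzero. So $|E|=|R|^{\aleph_0}$, which is
uncountable. Finally, $T$ embeds in $\prod_{n\geq1}T/M^n$, and each factor
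has finite length, so its cardinality is a finite power of $|R|$. Thus
$|T|\leq|R|^{\aleph_0}=|E|$.
\end{proof}

The next lemma completes the construction.

\begin{lem}\label{field}
There is a subfield $K$ of $B$ with $K+T=B$.
\end{lem}

\begin{proof}
Let $E$ be as in Lemma \ref{series}, and put $\kappa=|E|=|T|=|B|$. We first
show that if $F$ is a subfield of $B$ with $|F|<\kappa$, and $b\in B$,
then $B$ contains a field $F(y)$ with $y\in b+T$.

For each maximal ideal $N$ of $B$, the field $B/N$ is an extension of $F$.
The elements $b+e$ with $e\in E$ have distinct images in $B/N$, since
their differences are units of $B$. At most $\max\{|F|,\aleph_0\}$ of
these images are algebraic over $F$. As
$|C|\cdot\max\{|F|,\aleph_0\}<\kappa$, some $y=b+e$ is transcendental over
$F$ modulo every maximal ideal of $B$. Then $f(y)$ is a unit of $B$ for
every nonzero $f\in F[X]$, so the fractions $g(y)/f(y)$ with $g\in F[X]$
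form a subfield $F(y)$ of $B$.

Now regard $\kappa$ as an initial ordinal and write
$B=\{b_\alpha \mid \alpha<\kappa\}$. Define an ascending chain of subfields
$K_\alpha$ of $B$, for $\alpha\leq\kappa$, as follows. Let $K_0$ be the
prime field, let $K_{\alpha+1}=K_\alpha(y_\alpha)$ with
$y_\alpha\in b_\alpha+T$, and take unions at limit ordinals. The previous
paragraph provides $y_\alpha$ for every $\alpha<\kappa$, because $K_\alpha$
is generated as a field by the $y_\beta$ with $\beta<\alpha$, and so
$|K_\alpha|\leq\max\{|\alpha|,\aleph_0\}<\kappa$. The field $K=K_\kappa$
meets every coset $b_\alpha+T$, which means that $K+T=B$.
\end{proof}

\section{\textsc{The Main Theorem and Corollaries}}\label{main}

We can now prove \cite[Theorem 3.1]{CL}.

\begin{thm}[Charters--Loepp]\label{mainthm}
Let $(T,M)$ be a complete local ring, and let $G$ be a nonempty subset of
$\Spec T$ with finitely many maximal elements. Then $T$ is the completion
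of a local domain with generic formal fiber $G$ if and only if either $T$
is a field and $G=\{(0)\}$, or
\begin{enumerate}
\item $\Ass T\subseteq G$ and $M\notin G$;
\item every prime ideal contained in a member of $G$ belongs to $G$; and
\item every member of $G$ meets the prime subring of $T$ in $(0)$.
\end{enumerate}
\end{thm}

\begin{proof}
If $T$ is a field, then necessarily $G=\{(0)\}$, and we may take the
domain to be $T$. Assume from now on that $T$ is not a field.

Suppose that $A$ is a local domain with completion $T$ and generic formal
fiber $G$. Since $T$ is flat over $A$, no nonzero element of $A$ is a zero
divisor in $T$, so $\Ass T\subseteq G$. Since $(M\cap A)T=M\neq(0)$, we
have $M\notin G$. Condition (2) is immediate, and (3) holds because $A$
contains the prime subring of $T$.

Conversely, suppose that (1)--(3) hold, and let $C$ be the set of maximal
elements of $G$. As $T$ is Noetherian, every member of $G$ is contained in
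a member of $C$. So $C$ satisfies the assumptions of Section
\ref{construction}, and by (2) the primes disjoint from $S$ are precisely
the members of $G$. Take $K$ from Lemma \ref{field}. By Lemma
\ref{intersect}, $A=K\cap T$ is a local domain with completion $T$ and
generic formal fiber $G$.
\end{proof}

Taking $G$ to be the set of primes contained in one prime $P$ gives the
local version, \cite[Corollary 3.2]{CL}. Taking $G$ as small as possible
gives the theorem of Lech \cite{Lech}.

\begin{cor}[Lech]\label{lech}
A complete local ring $(T,M)$ other than a field is the completion of a
local domain if and only if $M\notin\Ass T$ and no nonzero element of the
prime subring is a zero divisor in $T$.
\end{cor}

\begin{proof}
The proof that (1) and (3) are necessary did not use any finiteness of
$G$, and these conditions imply the stated ones. For the converse, apply
Theorem \ref{mainthm} to the set of primes contained in some associated
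prime of $T$.
\end{proof}

The construction also goes beyond the countable case treated in
\cite{ALV}. The following corollary is not used elsewhere in the paper.

\begin{cor}\label{many}
Theorem \ref{mainthm} remains true if $G$ is only assumed to have fewer
than $|T|$ maximal elements.
\end{cor}

\begin{proof}
The finiteness of $C$ was used for prime avoidance and for the count in
Lemma \ref{field}. The count needs only $|C|<|T|$. It remains to show that
if $C$ is any set of fewer than $|T|$ primes, and
$I=(a_1,\ldots,a_n)\subseteq M$ is contained in no member of $C$, then some
element of $I$ lies in no member of $C$.

We induct on $n$, the case $n=1$ being clear. Let $C'$ consist of the
members of $C$ that do not contain $J=(a_1,\ldots,a_{n-1})$. If $C'$ is
empty, take $a_n$. Otherwise, choose by induction an $x\in J$ outside every
member of $C'$. The power series in $x$ from the proof of Lemma
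\ref{series} form a set $E$ of cardinality $|T|$ whose elements are
distinct modulo each member of $C'$. Consider the elements $a_n+xe$ of
$I$, for $e\in E$. A member of $C\setminus C'$ contains $x$ but not $a_n$,
so it contains none of them. A member of $C'$ contains $a_n+xe$ for at
most one $e$. Since $|C'|<|E|$, some $a_n+xe$ lies in no member of $C$.
\end{proof}

\begin{ex}
The strict inequality in Corollary \ref{many} cannot be dropped. Let
$T=\mathbb{C}[[x,y]]$ and $G=\Spec T\setminus\{M\}$. Conditions (1)--(3)
hold, and the maximal elements of $G$ are the height one primes, of which
there are $|T|$. A local domain with completion $T$ contains a nonzero
element of $M$, and this element lies in some height one prime of $T$. So
$G$ is not the generic formal fiber of any such domain.
\end{ex}

\section{\textsc{The Excellent Case}}\label{excellent}

As in \cite{CL}, no further construction is needed to obtain excellent
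domains in characteristic zero. We use three standard facts.
\begin{enumerate}
\item[(i)] A local ring is excellent if and only if it is universally
catenary and its formal fibers are geometrically regular
\cite[7.8.3(i)]{EGA}.
\item[(ii)] A local domain is universally catenary if and only if its
completion is equidimensional \cite[Theorems 31.6 and 31.7]{Ma}.
\item[(iii)] A Noetherian algebra over a field of characteristic zero is
geometrically regular if and only if it is regular. (Finite extensions of
the field are separable, and \'etale extensions preserve regularity.)
\end{enumerate}
The following is \cite[Theorem 4.1]{CL}.

\begin{thm}[Charters--Loepp]\label{exthm}
Let $T$ and $G$ be as in Theorem \ref{mainthm}, and assume that
$\mathbb{Z}\subseteq T$. Then $T$ is the completion of an excellent local
domain with generic formal fiber $G$ if and only if either $T$ is a field
and $G=\{(0)\}$, or conditions (1)--(3) of Theorem \ref{mainthm} hold
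together with the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item $T$ is equidimensional;
\item $T_P$ is regular for each maximal element $P$ of $G$.
\end{enumerate}
\end{thm}

\begin{proof}
Fields are excellent, so assume that $T$ is not a field. Let $A$ be any
local domain with completion $T$ and generic formal fiber $G$. By (ii),
$A$ is universally catenary if and only if (4) holds. The localizations of
its generic formal fiber ring at maximal ideals are the rings $T_P$ with
$P$ maximal in $G$. By (iii), this fiber is geometrically regular if and
only if (5) holds. With (i) and Theorem \ref{mainthm}, this shows that
(1)--(5) are necessary.

Conversely, assume (1)--(5), and let $A=K\cap T$ be the domain constructed
in the proof of Theorem \ref{mainthm}. By (i) and the previous paragraph,
we need only examine the formal fiber at a nonzero prime $p$ of $A$. Lemma
\ref{intersect}(a) gives $T/pT\cong A/p$. Hence
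$T\otimes_A k(p)\cong k(p)$, where $k(p)$ is the quotient field of $A/p$,
and this is geometrically regular over $k(p)$. So $A$ is excellent.
\end{proof}

\end{document}
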